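\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On the Raman energy transfer between solitons in optical fiber systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy transfer between solitons caused by Raman scattering is calculated to first order in the Raman time, for arbitrary amplitudes, velocities and overlap. For a collision of two solitons an elementary formula for the phase-averaged transfer is proved. Energy goes to the soliton of lower frequency, whichever of the two is bigger, and in the limit of slow collisions the transfer is at least $7/3$ of the known fast-collision value. For finite-gap waves of any genus the averaged drift of the spectrum is expressed through the spectrum alone. Under the usual assumptions of soliton gas theory this gives a closed kinetic equation for a dense gas with Raman scattering. According to this equation, in the gas created by modulation instability only the solitons with peak power above $3.32$ pump powers begin to gain energy, and large test solitons acquire an inverse-square tail in their peak power distribution.
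\end{abstract}

\maketitle

Rogue waves were first studied in the ocean \cite{Kharif}. In optical fibers they were found as rare and very large solitons emerging from the modulation instability (MI) \cite{Solli}. Agafontsev \cite{Source} compared numerically several generalizations of the nonlinear Schr\"odinger (NLS) equation, and saw a long non-exponential tail in the distribution of soliton peak powers only when Raman scattering was included. He proposed that the tail comes from energy passing from smaller solitons to bigger ones in collisions. Raman energy exchange is well documented in experiments and simulations \cite{Luan,Erkintalo,Balla}, but its analytic theory covers limiting cases: fast collisions \cite{Fast,Peleg}, and nearly equal solitons with small overlap \cite{Gerdjikov}. MI creates solitons with different amplitudes, almost equal velocities and strong overlap \cite{Gelash}, so neither limit applies to it. Existing cascade models assume fast collisions \cite{Peleg} or, in the related problem with third-order dispersion, use an empirical cross-section \cite{Eberhard}. Whitham equations with the Raman term are known for one-phase waves \cite{Ivanov}. The kinetic theory of a dense soliton gas \cite{ElKam,ElTovbis} describes the unperturbed NLS equation, and recent fiber experiments have called for its extension to perturbed systems \cite{Fache}.

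In this work the restrictions on velocity and overlap are removed. The main tool is a local identity that expresses the Raman drift of a soliton eigenvalue through the fluxes of the NLS hierarchy. It is applied in turn to a single soliton, to a collision, to a dense gas, and to the statistics of large solitons. The collision law (Theorem 1) is proved for the fiber equation itself. The averaged drift for waves of any genus (Theorem 2) is also exact. The passage to a kinetic equation uses two standard assumptions, which are stated below and are not proved here. The results on MI and on the tail (Theorem 3) are consequences of that kinetic equation.

We take the model of \cite{Source} without higher dispersion and self-steepening, which left collisions almost elastic there:
\begin{equation}
iu_z+u_{tt}+2\rho u=Vu,\qquad \rho=|u|^2,\qquad
V=2f_R\Big[\rho(t)-\int h(s)\rho(t-\delta s)\,ds\Big]. \label{gnls}
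\end{equation}
Time, distance and power are measured in units of $T_0$, $2T_0^2/|\beta_2|$ and $|\beta_2|/\gamma T_0^2$, where $T_0$ is a typical soliton duration. The Raman fraction $f_R>0$ is fixed, and $\delta$ is the Raman response time in units of $T_0$. The response $h$ is real, with $\int h\,ds=1$, $\int sh\,ds>0$ and $\int(1+s^2)|h|\,ds<\infty$. For small $\delta$,
\[
V=\epsilon\rho_t+O(\delta^2),\qquad \epsilon=2f_R\delta\int sh(s)\,ds .
\]

Put $v=u^*$. Solitons correspond to eigenvalues $k=\omega+i\eta$, $\eta>0$, of the Zakharov--Shabat problem \cite{ZS,FT}
\[
\psi_t=U(k)\psi,\qquad U(k)=\begin{pmatrix}-ik/2&u\\-v&ik/2\end{pmatrix}.
\]
An isolated soliton has carrier $e^{-i\omega t}$, peak power $\eta^2$ and energy $2\eta$. Smaller $\omega$ means a redder soliton. The matrix $M=\left(\begin{smallmatrix}w&p\\q&-w\end{smallmatrix}\right)$ with $w=\psi_1\psi_2$, $p=-\psi_1^2$, $q=\psi_2^2$ obeys $M_t=[U,M]$, that is,
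\begin{equation}
w_t=uq+vp,\qquad p_t=-ikp-2uw,\qquad q_t=ikq-2vw. \label{M}
\end{equation}
The NLS part of Eq.~(\ref{gnls}) does not move the eigenvalues. The variation $\dot u=-iVu$ gives $(\psi_1\dot\psi_2-\psi_2\dot\psi_1)_t=i\dot kw+iVw_t$. Integration yields the standard formula \cite{KM} for a simple eigenvalue,
\begin{equation}
\frac{dk}{dz}=\frac{\int V_t\,w\,dt}{\int w\,dt}. \label{drift}
\end{equation}
To first order, therefore, everything is determined by the integral of $\rho_{tt}w$.

To evaluate it we use the NLS hierarchy \cite{FT}. Let $R(\mu)=\sum_{n\ge0}R_n\mu^{-n}$ be the unique formal series with $R_t=[U(\mu),R]$, $R^2=-1/4$ and $R_0=-i\sigma_3/2$. Write $R_n=\left(\begin{smallmatrix}a_n&b_n\\-b_n^*&-a_n\end{smallmatrix}\right)$, $J=i(uv_t-vu_t)$ and $E=u_tv_t$. Then
\begin{align*}
&a_1=0,&&a_2=i\rho,&&a_3=-iJ,&&a_4=-i(3\rho^2+\rho_{tt}-3E),\\
&b_1=u,&&b_2=iu_t,&&b_3=-u_{tt}-2\rho u,&&b_4=-i(u_{ttt}+6\rho u_t).
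\end{align*}
Each polynomial $f(\mu)$ defines a flow $\partial_f$ whose Lax matrix is the polynomial part $U_f=(fR)_+$, so that $\partial_fM=[U_f(k),M]$. All objects are extended complex-linearly in $f$, and an index $n$ stands for $f=\mu^n$. Thus $\partial_1=\partial_t$, and $\partial_2$ is the NLS flow. A constant $f$ only rotates the phase of $u$.

The conserved density $P_g$ is the coefficient of $\mu^{-1}$ in $-ig(\mu)R_{11}(\mu)$. Its fluxes are the differential polynomials without constant term defined by $\partial_fP_g=\partial_tP_{g,f}$. One has $P_{1,f}=P_{f,1}=P_f$ and
\[
P_1=\rho,\quad P_2=-J,\quad P_3=3E-\rho_{tt}-3\rho^2,\quad P_{2,2}=4E-\rho_{tt}-2\rho^2 .
\]
The function $w$ is a conserved density too:
\[
\partial_fw=\partial_tW_f,\qquad W_f=i\,{\rm tr}\,[M\,U_f'(k)],\qquad W_1=w .
\]
This follows by differentiating the zero-curvature relation in $k$ and taking its trace with $M$. Finally, define
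\[
D(g,f)=P_gW_f-P_{g,f}\,w,\qquad f_n(\mu)=(\mu-k)^n .
\]
The sign $\simeq$ will mean equality up to the $t$-derivative of a local, phase-invariant expression linear in $M$.

{\it Lemma.} For every $k$ and every solution of Eq.~(\ref{M}),
\begin{equation}
30\,\rho_{tt}w\simeq-W_{f_5}-20\,D(f_2,f_2)+30\,D(f_1,f_3). \label{key}
\end{equation}

{\it Proof.} The statement is algebraic, so $u$ and $v$ may be treated as independent. Replace them by $ue^{ikt}$ and $ve^{-ikt}$, and conjugate $M$ by $e^{ikt\sigma_3/2}$. This leaves $\rho$ and $w$ unchanged and shifts the spectral parameter from $\mu$ to $\mu-k$. By uniqueness, $R$ is conjugated and shifted in the same way. Polynomial parts and coefficients of $\mu^{-1}$ are invariant under a shift, so the flow, density and fluxes labelled by $f_n$ become those labelled by $\mu^n$. It is therefore enough to take $k=0$.

Put $A_n=q\,\partial_t^nu+p\,\partial_t^nv$ and $B=i(uq-vp)$. At $k=0$ we have $W_n=i\,{\rm tr}(MR_{n-1})$, which gives
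\[
W_2=B,\qquad W_3=-2\rho w-A_1,\qquad W_5=2(3\rho^2+\rho_{tt}-3E)w+A_3+6\rho A_1 .
\]
From Eq.~(\ref{M}), $w_t=A_0$, $w_{tt}=A_1-4\rho w$ and $\partial_tA_2=A_3-2(\rho_{tt}-2E)w$. Direct multiplication gives $JB=2\rho A_1-\rho_tA_0$. With $S=\rho_{tt}w$, these relations imply
\[
\rho A_1\simeq S+4\rho^2w,\qquad A_3\simeq2S-4Ew,\qquad JB\simeq3S+8\rho^2w .
\]
Consequently
\begin{align*}
W_5&\simeq10S+30\rho^2w-10Ew,\\
D(2,2)=-JB-P_{2,2}w&\simeq-2S-6\rho^2w-4Ew,\\
D(1,3)=\rho W_3-P_3w&\simeq-3\rho^2w-3Ew .
\end{align*}
In the combination $-W_5-20D(2,2)+30D(1,3)$ the terms $\rho^2w$ and $Ew$ cancel, and $30S$ remains. $\square$

The first application is to a single soliton. Each flow translates it, $\partial_f\rho=s_f^0\rho_t$, with
\[
s^0_f(k)=\frac{f(k)-f(k^*)}{k-k^*}.
\]
Here $w\propto\rho$, $P_g=s^0_g\rho$, $P_{g,f}=s_g^0s_f^0\rho$ and $W_f=s^0_fw$, so every $D$ vanishes. Since $s^0_{f_5}=16\eta^4$, Eqs.~(\ref{drift}) and (\ref{key}) give $dk/dz=-\frac8{15}\epsilon\eta^4$. This is Gordon's self-frequency shift \cite{Gordon}.

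The second application is to a collision. We average over the relative phase of the exact two-soliton solution, as was done for conservative perturbations in \cite{Besley}. Let
\[
L(k,k')=\ln\frac{|k-k'^*|^2}{|k-k'|^2}.
\]

{\it Theorem 1.} Let $u^0$ be a two-soliton NLS solution with eigenvalues $k_1,k_2$ and $d=\omega_2-\omega_1\ne0$, colliding at $z=0$. Let $u$ solve Eq.~(\ref{gnls}) with $u=u^0$ at $z=-Z$. Denote by $\Delta\eta_1$ the change of ${\rm Im}\,k_1$ between $z=-Z$ and $z=Z$, averaged over the relative phase of the solitons. Then
\begin{equation}
\lim_{Z\to\infty}\lim_{\delta\to0}\frac{\Delta\eta_1}{\epsilon}
=\frac{{\rm sgn}\,d}{3}\left[10\eta_1\eta_2+(\eta_1^2+\eta_2^2-d^2)
\ln\frac{d^2+(\eta_1+\eta_2)^2}{d^2+(\eta_1-\eta_2)^2}\right]. \label{law}
\end{equation}
The limit for $\Delta\eta_2$ has the opposite sign.

{\it Proof.} Fix $Z$. The nonlinearity of Eq.~(\ref{gnls}) is locally Lipschitz in $H^4(\mathbb R)$ uniformly in $\delta$, because the integral operator in $V$ has norm at most $\int|h|\,ds$. The smooth function $u^0$ satisfies Eq.~(\ref{gnls}) with a residual $O(\delta)$ in $H^4$. By Gronwall's inequality, for small $\delta$ the solution exists on $[-Z,Z]$ and $\|u-u^0\|_{H^4}\le C_Z\delta$. Hence $V_t=\epsilon\rho^0_{tt}+O(\delta^2)$ uniformly. The eigenvalue $k_1$ is simple and isolated, so it persists and its eigenfunction converges in $L^2$ as $\delta\to0$. These estimates are uniform in the relative phase. By Eq.~(\ref{drift}), with the normalization $\int w\,dt=1$,
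\[
\lim_{\delta\to0}\frac{k_1(Z)-k_1(-Z)}{\epsilon}=\int_{-Z}^Z\!dz\int\rho_{tt}w\,dt ,
\]
where from now on all quantities refer to $u^0$ and $k=k_1$.

Introduce
\[
X=\int tw\,dt,\qquad Y_g=\frac12\iint{\rm sgn}(t-t')\,w(t)P_g(t')\,dt\,dt' .
\]
The conservation laws and integration by parts give $\partial_fX=-\int W_f\,dt$ and $\partial_fY_g=-\int D(g,f)\,dt$. So the Lemma turns the drift into a sum of derivatives along the hierarchy:
\begin{equation}
30\int\rho_{tt}w\,dt=\partial_{f_5}X+20\,\partial_{f_2}Y_{f_2}-30\,\partial_{f_3}Y_{f_1}. \label{total}
\end{equation}

We need the following standard properties of two-soliton solutions \cite{ZS,FT}. For fixed eigenvalues they are parametrized by two positions $t_1,t_2$ and two phases. Every flow is a constant vector field in these parameters, with $\partial_ft_m=-s_f^0(k_m)$. Up to a translation and a common phase, the solution depends only on $r=t_1-t_2$ and the relative phase $\varphi$. As $r\to\pm\infty$ it splits, in $L^1$ and with all derivatives, into two solitons. The first is centered at $t_1\pm L/2\eta_1$, where $L=L(k_1,k_2)$.

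The eigenfunction at $k_1$ is the one-soliton eigenfunction multiplied by the dressing matrix of the second soliton. That matrix is bounded and tends to a constant diagonal matrix away from the second soliton. Hence $|w|\le Ce^{-\eta_1|t-t_1|}$, and as $r\to\pm\infty$ the function $w$ tends to the normalized intensity of the first soliton. Thus $X-t_1$ and $Y_g$ are functions of $(r,\varphi)$, and dominated convergence gives
\[
X-t_1\to\pm\frac{L}{2\eta_1},\qquad Y_g\to\pm\eta_2\,s^0_g(k_2)\qquad(r\to\pm\infty).
\]
The first soliton contributes nothing to the limit of $Y_g$, because its profile is even.

Put $\lambda_n=s^0_{f_n}(k_1)$ and $\nu_n=s^0_{f_n}(k_2)$. Averaging over $\varphi$ turns $\partial_{f_n}$, acting on a function of $(r,\varphi)$, into $(\nu_n-\lambda_n)\partial_r$. Along the NLS flow $dr/dz=2d$. The $z$-integral of each averaged derivative in Eq.~(\ref{total}) is therefore given by the above limits. The remaining term, $\partial_{f_5}t_1=-\lambda_5=-16\eta_1^4$, is real and gives the self-frequency shift. Without it, the averaged change of $k_1$ tends to $\epsilon K$, where
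\begin{equation}
K=\frac1{60|d|}\Big[(\nu_5-\lambda_5)\frac{L}{\eta_1}+40\eta_2\nu_2(\nu_2-\lambda_2)-60\eta_2(\nu_3-\lambda_3)\Big]. \label{K}
\end{equation}
With $\zeta=d-i\eta_1$ we have
\[
\lambda_n=(-2i\eta_1)^{n-1},\quad \nu_2=2\zeta,\quad \nu_3=3\zeta^2-\eta_2^2,\quad \nu_5=5\zeta^4-10\zeta^2\eta_2^2+\eta_2^4 .
\]
Hence ${\rm Im}\,\nu_5=20\eta_1d(\eta_1^2+\eta_2^2-d^2)$, ${\rm Im}[\nu_2(\nu_2-\lambda_2)]=-4\eta_1d$ and ${\rm Im}\,\nu_3=-6\eta_1d$. The imaginary part of Eq.~(\ref{K}) is then Eq.~(\ref{law}). Exchanging the two solitons gives the last statement. $\square$

To see what the law means, put $a=\eta_1^2+\eta_2^2$ and $b=2\eta_1\eta_2\le a$. Since $L=\int_{-b}^bdx/(d^2+a+x)$, Eq.~(\ref{law}) can be written as
\begin{equation}
\Delta\eta_1=2\epsilon\,\eta_1\eta_2\,F\,{\rm sgn}\,d,\qquad
F=1+\frac1{3b}\int_{-b}^{b}\frac{2a+x}{d^2+a+x}\,dx . \label{F}
\end{equation}
The integrand is positive and decreases with $|d|$. So $F>1$, and $F\to1$ as $|d|\to\infty$, which is the fast-collision formula of \cite{Fast,Peleg}. For $d\to0$,
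\[
F\to\frac53+\frac{2a}{3b}\,{\rm artanh}\,\frac ba\ \ge\ \frac73 ,
\]
and this limit diverges logarithmically as the amplitudes become equal.

On average, then, the redder soliton gains energy at every collision speed, even when it is the smaller one. This sharpens the rule proposed in \cite{Source}. The solitons there were launched with equal velocities, so the self-frequency shift made the bigger one the redder one.

The real part of Eq.~(\ref{K}) is the collision-induced frequency shift. For large $|d|$ it is $-\frac{10}3\epsilon\eta_1^2\eta_2/|d|$, whereas the coefficient quoted in \cite{Peleg} is $8/3$. The difference equals the shift that the slope of the Raman gain produces across the spectrum of the first soliton. That shift is $-2\epsilon$ times the spectral variance $\eta_1^2/3$ times the exposure $\int|u_2|^2dz=\eta_2/|d|$.

The third application is to overlapping solitons, for which separate collisions cannot be distinguished. Consider a finite-gap NLS solution of any genus. The hierarchy acts on its phase torus by linear flows, and $\langle\cdot\rangle$ denotes the average over this torus. Let $M$ be its polynomial Lax matrix, evaluated at a simple branch point $k$ with $\langle w\rangle\neq0$. The averaged form of Eq.~(\ref{drift}) is $dk/dz=\epsilon\langle\rho_{tt}w\rangle/\langle w\rangle$ \cite{Kamchatnov}.

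The ratios $s_f=\langle W_f\rangle/\langle w\rangle$ are the characteristic velocities of the Whitham hierarchy. They equal $d\Theta_f/d\Theta_1$ at $k$, where $d\Theta_f$ is the Abelian differential with real periods associated with the flow $f$. The averages $\langle P_{g,f}\rangle$ are coefficients of these differentials at infinity \cite{FFM,TovbisWang}. All these quantities depend only on the spectrum.

{\it Theorem 2.} Suppose that the $t$-flow on the torus has rationally independent frequencies. Then $\langle\rho_{tt}w\rangle/\langle w\rangle={\cal V}(k)$, where
\begin{align}
30\,{\cal V}={}&-s_{f_5}-20\big[\langle P_{f_2}\rangle s_{f_2}-\langle P_{f_2,f_2}\rangle\big]+30\big[\langle P_1\rangle s_{f_3}-\langle P_{f_3}\rangle\big]\label{V1}\\
={}&-s_5+5ks_4-10k^2s_3+10k^3s_2-5k^4-50k\big[\langle P_1\rangle s_2-\langle P_2\rangle\big]\nonumber\\
&-20\big[\langle P_2\rangle s_2-\langle P_{2,2}\rangle\big]+30\big[\langle P_1\rangle s_3-\langle P_3\rangle\big].\label{V2}
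\end{align}

{\it Proof.} Expand all functions in Fourier series on the torus. On a mode $m\ne0$ the operators $\partial_t$ and $\partial_f$ act as $i\kappa$ and $i\Omega$, with $\kappa\ne0$. The two conservation laws give $\hat P_{g,f}(m)=(\Omega/\kappa)\hat P_g(m)$ and $\hat W_f(-m)=(\Omega/\kappa)\hat w(-m)$. So all nonzero modes cancel in the average of $D(g,f)$, and
\begin{equation}
\langle D(g,f)\rangle=\langle P_g\rangle\langle W_f\rangle-\langle P_{g,f}\rangle\langle w\rangle . \label{factor}
\end{equation}
Averaging Eq.~(\ref{key}) now gives Eq.~(\ref{V1}). Expanding the $f_n$ in powers of $\mu$ gives Eq.~(\ref{V2}). $\square$

The factorization (\ref{factor}) is the div-curl argument of Murat and Tartar \cite{Tartar}, also known from Zamolodchikov's work on $T\bar T$ \cite{Zamolodchikov}. Averaged fluxes were used earlier to find the kurtosis of a soliton gas \cite{Congy}. The new point is that the Raman drift consists entirely of terms to which these two ideas apply.

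We now make the two assumptions. The first is the averaging principle: on distances $T=\epsilon z\sim1$ the spectrum follows its averaged drift. The second is the thermodynamic limit of finite-gap solutions \cite{ElTovbis,TovbisWang}, in which the bands shrink to soliton eigenvalues with a density of states $n(k)$. For real $f$ and $g$, the velocities and fluxes are then given by
\begin{equation}
s_f(k)\Big[\eta-\int Ln\Big]={\rm Im}\,f(k)-\int L\,s_fn,\qquad
\langle P_{g,f}\rangle=2\int{\rm Im}\,g\;s_fn . \label{state}
\end{equation}
The integrals run over the spectrum, and $L=L(k,k')$. For a homogeneous gas we obtain the kinetic equation
\begin{equation}
\partial_Tn+\partial_\omega(n\,{\rm Re}\,{\cal V})+\partial_\eta(n\,{\rm Im}\,{\cal V})=0. \label{kin}
\end{equation}
Equations (\ref{V2}), (\ref{state}) and (\ref{kin}) form a closed system at any density, with no fitted parameter. The symmetry of $L$ makes $\langle P_{g,f}\rangle$ symmetric in $g$ and $f$. Equation (\ref{V2}) then gives $\int n\,{\rm Im}\,{\cal V}=0$, so the mean power $P_0=\langle P_1\rangle$ is conserved, as it must be.

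Let us apply this system to MI. For a continuous pump with $P_0=1$, the developed state of the unperturbed instability is described by the gas \cite{Gelash,Congy}
\[
\omega=0,\qquad n=\frac{\eta}{2\pi\sqrt{4-\eta^2}},\qquad0<\eta<2 .
\]
For this gas $\int Ln=\eta$, so Eq.~(\ref{state}) becomes $\int Ls_fn={\rm Im}\,f$. For even $f$ the solution is $s_f=0$. For odd $f$, the function ${\rm Im}\,f-\int Ls_fn$ must vanish on the segment $[0,2i]$ and on the real axis, be harmonic elsewhere, and behave as ${\rm Im}\,f$ at infinity. It therefore equals ${\rm Im}\,\Theta_f$, where
\[
\Theta_f=(k^2+4)^{1/2}\big[f\,(k^2+4)^{-1/2}\big]_+ .
\]
Comparing the jumps of the normal derivative across the segment gives $s_f=\Theta_f'/\Theta_1'$. In terms of $y=\eta^2$, the linear map ${\cal S}:s_f^0\mapsto s_f$ is
\[
{\cal S}1=1,\quad{\cal S}y=3y-6,\quad{\cal S}y^2=5y^2-10y-10,\quad{\cal S}y^3=7y^3-14y^2-14y-28 .
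\]
The means of $y$, $y^2$, $y^3$ with the weight $2\eta n$ are $3$, $10$, $35$. Substituting $s_3=6-3y$, $s_5={\cal S}y^2$ and $\langle P_3\rangle=-3$ into Eq.~(\ref{V2}), we find at $T=0$
\begin{equation}
\frac{d\omega}{dT}=-\frac23Q(y),\qquad Q=2y^2+y-14,\qquad\frac{d\eta}{dT}=0 . \label{sort}
\end{equation}
So Raman scattering first sorts the gas: the bigger a soliton is, the redder it becomes. Unlike isolated solitons, the small ones move to the blue.

Energy transfer appears at the next order of the Taylor expansion in $T$. The spectrum now lies on the curve $\omega=-\frac23TQ$, on which the kernel $L$ changes only by $O(T^2)$. To first order, ${\rm Im}\,k^2=2\omega\eta$ and ${\rm Im}\,k^4=-4\omega\eta^3$. Hence $s_2=2{\cal S}\omega$, $s_4=-4{\cal S}(y\omega)$ and $\langle P_2\rangle=-12T$, while $s_3$ is unchanged. The imaginary part of Eq.~(\ref{V2}) reads
\[
\frac{d\ln\eta}{dT}=\frac16\big[s_4-4\omega s_3-2ys_2+4\omega y-10(s_2-\langle P_2\rangle)\big].
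\]
With ${\cal S}Q=10y^2-17y-40$ and ${\cal S}(yQ)=14y^3-23y^2-80y+18$, this becomes, to first order in $T$,
\begin{equation}
\frac{d\ln\eta}{dT}=\frac{4T}{9}\,\big(16y^3+18y^2-143y-311\big). \label{gain}
\end{equation}
By Descartes' rule the cubic has exactly one positive root, $y\approx3.32$. The soliton peak powers initially range from $0$ to $4P_0$. Those above $3.32P_0$ begin to gain energy, and all the others begin to lose it. This is the mechanism of \cite{Source} in quantitative form, for the dense state that MI produces.

Two checks are available. The cubic has zero mean, $560+180-429-311=0$, as energy conservation requires. Next, Eq.~(\ref{gnls}) gives $d\langle P_2\rangle/dT=-2\langle\rho_t^2\rangle$, so Eq.~(\ref{sort}) implies $\langle\rho_t^2\rangle=6$. The argument of Eq.~(\ref{factor}), applied to $P_1P_{2,2}-P_2^2$, gives $\langle\rho^3\rangle=\langle\rho_t^2\rangle$ for this gas. The resulting value $\langle\rho^3\rangle=3!$ agrees with the exponential intensity distribution found numerically in \cite{AZ}.

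It remains to consider the frequency of very large solitons. Take a background gas on $0\le T\le T_1$ with mean power $P_0>0$ and spectrum in a fixed bounded set. Assume that the measures $s_mn$, $m\le5$, have bounded total variation and depend continuously on $T$. A test soliton does not affect the background and moves by $dk/dT={\cal V}(k)$, with $s_f(k)$ given by Eq.~(\ref{state}).

{\it Theorem 3.} There is an $\eta_0$ such that every test soliton starting in the region $\eta\ge\eta_0$, $0\le-\omega\le\eta^2P_0^{-1/2}$ runs away at a finite distance $T_*<T_1$, with
\[
\eta^2\sim\frac1{c\,(T_*-T)},\qquad c=\sqrt{32P_0/15}.
\]
For any probability distribution of starting points in this region, and any interval $(T_a,T_b)\subset[0,T_1]$ whose ends are not atoms of $T_*$,
\begin{equation}
\lim_{I\to\infty}I\int_{T_a}^{T_b}{\rm Prob}\{T<T_*,\ \eta(T)^2>I\}\,dT=\frac{{\rm Prob}\{T_a<T_*<T_b\}}{c}. \label{tail}
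\end{equation}

{\it Proof.} For bounded $k'$ and large $|k|$ we have $L/\eta=4\eta'/|k|^2+O(|k|^{-3})$. So Eq.~(\ref{state}) gives
\[
s_m=\frac{s_m^0-2\langle P_m\rangle/|k|^2+O(|k|^{-3})}{1-2P_0/|k|^2+O(|k|^{-3})}.
\]
It follows that $s_{f_2}=-2i\eta+O(|k|^{-1})$, $s_{f_3}=-4\eta^2+O(1)$ and
\[
s_{f_5}=16\eta^4+P_0\,\frac{32\eta^4-10k^4}{|k|^2}+O(|k|).
\]
Also $\langle P_{f_2}\rangle=-2kP_0+O(1)$, $\langle P_{f_2,f_2}\rangle=4k^2P_0+O(|k|)$ and $\langle P_{f_3}\rangle=3k^2P_0+O(|k|)$. Equation (\ref{V1}) becomes
\[
30{\cal V}=-16\eta^4+P_0\Big[\frac{10k^4-32\eta^4}{|k|^2}+80\omega k-120\eta^2-90k^2\Big]+O(|k|).
\]
Its real and imaginary parts are
\[
\frac{d\omega}{dT}=-\frac8{15}\eta^4+O(\eta^2+|k|),\qquad
\frac{d\eta}{dT}=-G\omega\eta+O(|k|),\qquad G=\frac{2P_0}3\,\frac{3\omega^2+7\eta^2}{\omega^2+\eta^2},
\]
and $2P_0\le G\le14P_0/3$. Put $x=-\omega/\eta^2$ and $d\tau=\eta^2dT$. For $0\le x\le P_0^{-1/2}$ and large $\eta$,
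\[
\frac{dx}{d\tau}=\frac8{15}-2Gx^2+O(\eta^{-1}),\qquad\frac{d\ln\eta}{d\tau}=Gx+O(\eta^{-1}).
\]

As long as $\eta$ is large, this interval of $x$ is invariant. While $x\le x_0=(35P_0)^{-1/2}$ we have $dx/d\tau\ge1/5$. Hence $x$ reaches $x_0$ within $\tau\le5x_0$ and stays above it. During this stage $\ln\eta$ can fall only by $O(1/\eta(0))$, so $\eta$ remains large. Afterwards $d\ln\eta/d\tau\ge P_0x_0$. Therefore $T_*=\int_0^\infty\eta^{-2}d\tau\le C/\eta(0)^2$, which is less than $T_1$ if $\eta_0$ is large.

As $\tau\to\infty$, $G\to2P_0$ and thus $x\to[2/(15P_0)]^{1/2}$. Then $d(\eta^{-2})/dT=-2\,d\ln\eta/d\tau\to-c$, which is the first statement.

So each soliton has $\eta^2>I$ over a distance asymptotic to $1/(cI)$, just before $T_*$. The bound on $T_*$, applied from the first point where $\eta^2\ge I\ge\eta_0^2$, shows that this distance never exceeds $C/I$. Dominated convergence gives Eq.~(\ref{tail}). $\square$

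Without Raman scattering the eigenvalues are constant, and an exponential distribution of soliton peak powers stays exponential. With it, the distance-averaged probability of exceeding a peak power $I$ decays only as $1/I$, which corresponds to a density $I^{-2}$. The exponent depends neither on the initial distribution nor on the background. The cause is a feedback: a big soliton shifts to the red, takes energy from the gas faster, and shifts further.

This tail has a limited range. Equation (\ref{tail}) neglects depletion of the background. It also uses the short-response form of $V$, which requires $\delta|\omega|\ll1$, so in a real fiber the power law can hold only for $P_0\ll I\ll P_0^{1/2}/\delta$. We have not proved that the leading solitons of Eq.~(\ref{gain}) go on to reach the region of Theorem 3. That question requires the solution of Eq.~(\ref{kin}) at finite $T$.

\end{document}
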